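\documentclass[11pt,twoside,a4paper]{amsart}

\title{A short construction of essential representations of $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TE}{\mathcal{T}_E}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\tpsi}{\widetilde{\psi}}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Hirshberg's theorem that the essential
representations of a $C^*$-correspondence $E$ with faithful non-degenerate left
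action separate the points of the Cuntz-Pimsner algebra $\OO_E$. The
representations are obtained from one decreasing sequence of positive elements,
by weak$^*$ compactness and the GNS construction.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a $C^*$-correspondence over a $C^*$-algebra $\A$, that is, a right
Hilbert $\A$-module on which $\A$ also acts from the left by adjointable
operators. \emph{Our standing assumption is that the left action is faithful and
non-degenerate.}

A \emph{representation} $\psi$ of $E$ on a Hilbert space $H$ consists of a
$*$-homomorphism $\A\to\B(H)$ and a linear map $E\to\B(H)$, both written $\psi$,
which satisfy
$$
\psi(ae)=\psi(a)\psi(e),\qquad \psi(ea)=\psi(e)\psi(a),\qquad
\psi(e)^*\psi(f)=\psi(\lb e,f\rb)
$$
for $a\in\A$ and $e,f\in E$. We put
$\psi(e_1\otimes\cdots\otimes e_n)=\psi(e_1)\cdots\psi(e_n)$. The representation
is \emph{essential} (or \emph{fully coisometric}) if $\overline{\psi(E)H}=H$.
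Here and below, a product of spaces stands for the linear span of the products.

Two $C^*$-algebras are attached to $E$ in \cite{pimsner}. The Toeplitz algebra
$\TE$ is generated by the left action of $\A$ and the creation operators
$\zeta\mapsto e\otimes\zeta$ on the Fock module
$\EE=\bigoplus_{k\geq0}E^{\otimes k}$, where $E^{\otimes0}=\A$. We regard $\A$
and $E$ as isometrically contained in $\TE$. Representations of $E$ are exactly
the restrictions of representations of $\TE$ (\cite{pimsner,FR}), and we do not
distinguish between the two. Let $Q_n$ be the projection of $\EE$ onto
$\bigoplus_{k\geq n}E^{\otimes k}$, and let $\J$ be the norm closure of
$\bigcup_n(1-Q_n)\B(\EE)(1-Q_n)$. Then $\TE$ lies in the multiplier algebra
$\M(\J)$, and the Cuntz-Pimsner algebra $\OO_E$ is the image of $\TE$ under the
quotient map $q:\M(\J)\to\M(\J)/\J$. Since $1-Q_n\in\J$, we have
\begin{equation}\label{quotient}
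\|q(x)\|\leq\|xQ_n\|\qquad(x\in\TE,\ n\geq1).
\end{equation}

Every essential representation factors through $\OO_E$ (see \cite{ms1}, or Remark
\ref{converse} below). Let $\pi_{ess}$ be the universal essential
representation: the direct sum of one cyclic essential representation from each
unitary equivalence class. Any essential representation $\psi$ is a direct sum of
cyclic essential ones, so $\|\psi(x)\|\leq\|\pi_{ess}(x)\|$ for all $x\in\TE$. We
give a new proof of the following result.

\begin{Thm}[Hirshberg \cite{hirshberg}]\label{main theorem}
The representation of $\OO_E$ defined by $\pi_{ess}$ is faithful.
\end{Thm}

The difficulty is to produce any essential representations at all. Hirshberg, who
assumed in addition that $E$ is full, adapted the theory of decreasing weights of
Arveson and Fowler (\cite{arveson,fowler}) to Hilbert modules, and found suitable
weights by a Baire category argument in an inverse limit of state spaces. Skeide
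(\cite{skeide}, Theorems 8.2 and 8.3) removed fullness by a different method. He
first treats $W^*$-correspondences, using the fact that two faithful normal
unital representations of a von Neumann algebra have unitarily equivalent
amplifications, and then reduces the $C^*$-case to this one by constructing a
suitable von Neumann completion. Both arguments give an essential representation
which is faithful on $\A$, and Theorem \ref{main theorem} is then deduced from
the gauge invariant uniqueness theorem (for Skeide's version, see
\cite{viselter}, Proposition 4.1). For left actions by compact operators, see
also \cite{SZ}, Theorem 5.4.

The proof below needs no weights, category argument or von Neumann algebra
theory. Like Hirshberg's, it starts from a GNS representation of $\TE$. The
simplification comes from asking only that a given element of $\A$ be non-zero on
the essential \emph{part} of this representation. That can be ensured by a
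decreasing sequence of weak$^*$ closed conditions on the functional, so
compactness applies.

Section \ref{construction} contains this construction. In section \ref{norm} we
deduce Theorem \ref{main theorem} by a direct comparison with the Fock module, so
that the uniqueness theorem is not needed either. The last section compares the
argument with the earlier ones.

\section{Construction of essential representations}\label{construction}

We first recall how to extract the essential part of a representation. This is
one half of the Wold decomposition of Muhly and Solel (\cite{ms2}, Theorem 2.9),
and we include the proof.

\begin{Lemma}\label{wold}
Let $\psi$ be a representation of $E$ on $H$, and put
$H_n=\overline{\psi(E^{\otimes n})H}$ for $n\geq1$. Then
$H_\infty=\bigcap_nH_n$ reduces $\psi$, and the restriction of $\psi$ to
$H_\infty$ is essential.
\end{Lemma}
\begin{proof}
The subspaces $H_n$ decrease, and the defining relations give
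$$
\psi(\A)H_n\subseteq H_n,\qquad \psi(E)H_n\subseteq H_{n+1},\qquad
\psi(E)^*H_{n+1}\subseteq H_n .
$$
Hence $H_\infty$ is reducing. Suppose that $h\in H_\infty$ is orthogonal to
$\psi(E)H_\infty$. For each $e\in E$, the vector $\psi(e)^*h$ lies in $H_\infty$
and is orthogonal to $H_\infty$, so it is zero. Thus $h\perp H_1$. As $h\in H_1$,
we get $h=0$.
\end{proof}

Faithfulness of the left action enters through the next lemma. Products are taken
in $\TE$.

\begin{Lemma}\label{path}
Let $a\in\A$ and $0<c<\|a\|$. There are $e_1,e_2,\ldots$ in the unit ball of $E$
such that $\|ae_1\cdots e_n\|>c$ for all $n$.
\end{Lemma}
\begin{proof}
Suppose that $v=ae_1\cdots e_n$ has been found, with $\|v\|>c$ (for $n=0$, take
$v=a$). Since $E^*\A E\subseteq\A$, the element $b=(v^*v)^{1/2}$ belongs to $\A$,
and $\|b\|>c$. The left action is faithful, hence isometric, so
$\|be_{n+1}\|>c$ for some $e_{n+1}$ in the unit ball of $E$. Then
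$\|ve_{n+1}\|^2=\|e_{n+1}^*b^2e_{n+1}\|=\|be_{n+1}\|^2>c^2$.
\end{proof}

\begin{Prop}\label{existence}
$E$ has an essential representation which is faithful on $\A$.
\end{Prop}
\begin{proof}
Direct sums of essential representations are essential, so it is enough to find,
for each non-zero $a\in\A$, an essential representation which does not vanish on
$a$. Take $c$ and $e_1,e_2,\ldots$ as in Lemma \ref{path}, and set
$$
w_n=e_1\cdots e_n,\qquad x_n=aw_nw_n^*a^*.
$$
Then $\|x_n\|>c^2$, and $x_n\geq x_{n+1}\geq0$ because $\|e_{n+1}\|\leq1$.
Therefore the sets
$$
\{\varphi\in(\TE)^*\;|\;\varphi\geq0,\ \|\varphi\|\leq1,\ \varphi(x_n)\geq c^2\},
\qquad n=1,2,\ldots
$$
are non-empty, weak$^*$ compact and decreasing. Pick $\varphi$ in their
intersection, and let $(\psi,H,\Omega)$ be its GNS representation.

Let $F_n$ and $F$ be the projections onto the subspaces $H_n$ and $H_\infty$ of
Lemma \ref{wold}. The operator $\psi(w_n)$ is a contraction with range in $H_n$,
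so $\psi(w_n)^*=\psi(w_n)^*F_n$ and
$$
c\leq\varphi(x_n)^{1/2}=\|\psi(w_n)^*\psi(a)^*\Omega\|\leq\|F_n\psi(a)^*\Omega\| .
$$
Now $F_n\to F$ strongly, and $F$ commutes with $\psi(a)^*$. It follows that
$\|\psi(a)^*F\Omega\|\geq c$. So the restriction of $\psi$ to $H_\infty$, which
is essential by Lemma \ref{wold}, does not vanish on $a$.
\end{proof}

\section{Recovering the Cuntz-Pimsner algebra}\label{norm}

To pass from $\A$ to $\OO_E$, we use the familiar device of tensoring with the
bilateral shift.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\psi$ be an essential representation on $H$ which is faithful on $\A$, as
provided by Proposition \ref{existence}. Let $U\delta_k=\delta_{k+1}$ be the
shift on $\ell^2(\Z)$. The formulas
$$
\tpsi(a)=\psi(a)\otimes1,\qquad \tpsi(e)=\psi(e)\otimes U
$$
define a representation of $E$ on $H\otimes\ell^2(\Z)$, which is essential since
$U$ is onto. We have $\psi(\zeta)^*\psi(\eta)=\psi(\lb\zeta,\eta\rb)$ for
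$\zeta,\eta\in E^{\otimes k}$, so there is an isometry
$$
V:\EE\otimes_\psi H\to H\otimes\ell^2(\Z),\qquad
V(\zeta\otimes h)=\psi(\zeta)h\otimes\delta_k\quad(\zeta\in E^{\otimes k}).
$$
If $y\in\A\cup E\cup E^*$, the defining relations of $\psi$ show that
$V(y\otimes1)$ and $\tpsi(y)V$ agree on $E^{\otimes k}\otimes_\psi H$ for every
$k\geq1$. Each such $y$ changes the degree $k$ by at most one. So if $x$ is a
linear combination of products of at most $n$ elements of $\A\cup E\cup E^*$,
then
\begin{equation}\label{intertwine}
V(xQ_n\otimes1)=\tpsi(x)V(Q_n\otimes1).
\end{equation}
As $\psi$ is faithful on $\A$, the $*$-homomorphism $T\mapsto T\otimes1$ from
$\B(\EE)$ to $\B(\EE\otimes_\psi H)$ is injective, hence isometric. By
\eqref{quotient} and \eqref{intertwine},
$$
\|q(x)\|\leq\|xQ_n\|=\|V(xQ_n\otimes1)\|\leq\|\tpsi(x)\|\leq\|\pi_{ess}(x)\| .
$$
As $n$ varies, these $x$ form a dense subset of $\TE$. Thus
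$\|q(x)\|\leq\|\pi_{ess}(x)\|$ for all $x\in\TE$, and $\pi_{ess}$ is faithful on
$\OO_E=q(\TE)$.
\end{proof}

\begin{Rmk}\label{converse}
Formula \eqref{intertwine} also explains why an arbitrary essential
representation $\psi$ factors through $\OO_E$. Let $x$ and $n$ be as in that
formula. Since $\psi$ is essential, the range of $V(Q_n\otimes1)$ is
$\bigoplus_{k\geq n}H\otimes\delta_k$. The restriction of $\tpsi(x)$ to this
subspace has norm $\|\tpsi(x)\|$, because $\tpsi(x)$ commutes with $1\otimes U$.
Hence $\|\tpsi(x)\|\leq\|xQ_n\|$. After a Fourier transform, $\tpsi(x)$ is
multiplication by a continuous function $\T\to\B(H)$ whose value at $1$ is
$\psi(x)$, so $\|\psi(x)\|\leq\|xQ_n\|$. This holds for all large $n$, and
$\|xQ_n\|\to\|q(x)\|$ since $(1-Q_n)_n$ is an approximate unit for $\J$. By
density, $\|\psi(x)\|\leq\|q(x)\|$ for all $x\in\TE$.
\end{Rmk}

\section{Concluding remarks}

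Section \ref{norm} can be shortened by quoting the gauge invariant uniqueness
theorem (\cite{FMR}, Theorem 4.1), as the earlier proofs do. That theorem says
that a representation of $\OO_E$ is faithful provided it is faithful on $\A$ and
its image carries a point-norm continuous action of $\T$ which fixes the image of
$\A$ and multiplies the image of $E$ by $z\in\T$. For $\tpsi$, such an action is
implemented by the unitaries $h\otimes\delta_k\mapsto z^kh\otimes\delta_k$. With
this citation, section \ref{construction} is essentially the whole proof.

The sequence $(e_n)$ of Lemma \ref{path} plays the role of an infinite path in a
graph without sources. When $\A=\mathbb{C}$ one can take all the $e_n$ equal to
one unit vector, as in the classical construction of an essential representation
on an infinite tensor product of copies of $E$. In general $E$ has no unit
vectors, and the uniform lower bound $c$ takes their place. The successive choice
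of the $e_n$, followed by compactness, is what replaces the category argument of
\cite{hirshberg}. There one looks for a compatible sequence of strictly
continuous states on the algebras $\B(E^{\otimes n})$. Here no continuity is
required of $\varphi$, since the non-essential part of its GNS representation is
simply discarded.

For the same reason, the construction gives no information about normality when
$E$ is a $W^*$-correspondence. The question raised in \cite{hirshberg} of whether
normal essential representations exist was answered affirmatively, for faithful
left actions, by Skeide (\cite{skeide}, Theorem 8.2). We do not reprove that
result.

\begin{thebibliography}{FMR}

\bibitem[A]{arveson} W. Arveson, \emph{Continuous analogues of Fock space IV:
essential states}, Acta Math. \textbf{164} (1990), 265--300.

\bibitem[F]{fowler} N. J. Fowler, \emph{States of Toeplitz-Cuntz algebras},
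J. Operator Theory \textbf{42} (1999), 121--144.

\bibitem[FMR]{FMR} N. J. Fowler, P. S. Muhly and I. Raeburn,
\emph{Representations of Cuntz-Pimsner algebras}, Indiana Univ. Math. J.
\textbf{52} (2003), 569--605.

\bibitem[FR]{FR} N. J. Fowler and I. Raeburn, \emph{The Toeplitz algebra of a
Hilbert bimodule}, Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem[H]{hirshberg} I. Hirshberg, \emph{Essential representations of
$C^*$-correspondences}, Internat. J. Math. \textbf{16} (2005), 765--775;
arXiv:math/0411209.

\bibitem[MS1]{ms1} P. S. Muhly and B. Solel, \emph{Tensor algebras over
$C^*$-correspondences: representations, dilations, and $C^*$-envelopes},
J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem[MS2]{ms2} P. S. Muhly and B. Solel, \emph{Tensor algebras, induced
representations, and the Wold decomposition}, Canad. J. Math. \textbf{51} (1999),
850--880.

\bibitem[P]{pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing
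both Cuntz-Krieger algebras and crossed products by $\Z$}, in: Free probability
theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem[S]{skeide} M. Skeide, \emph{Unit vectors, Morita equivalence and
endomorphisms}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 475--518;
arXiv:math/0412231.

\bibitem[SZ]{SZ} A. Skalski and J. Zacharias, \emph{Wold decomposition for
representations of product systems of $C^*$-correspondences}, Internat. J. Math.
\textbf{19} (2008), 455--479; arXiv:math/0702649.

\bibitem[V]{viselter} A. Viselter, \emph{Cuntz-Pimsner algebras for subproduct
systems}, Internat. J. Math. \textbf{23} (2012), 1250081; arXiv:1107.2812.

\end{thebibliography}

\end{document}
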